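\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

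\title[Composition factors and Cayley graphs]{The composition factors of automorphism groups of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which non-abelian simple groups can occur in the automorphism group of a connected Cayley graph on a group $G$ without coming from $G$. For each valency, all but finitely many of them are alternating. If $G$ is soluble and the valency is $d$, then, apart from finitely many groups that do not depend on $d$, they all embed in $\Sym(d^2-d+1)$. This bound is sharp.

For colour-preserving automorphisms we give the exact list: $\PSL(2,7)$ and $\Alt(2^n)$ with $n\geq 3$. On a soluble group, an insoluble colour-preserving group always comes from the Heawood graph.
\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs are finite throughout. Given an inverse-closed subset $S$ of a group $G$, the graph $\Gamma=\Cay(G,S)$ has vertex-set $G$ and edges $\{g,sg\}$ for $g\in G$ and $s\in S$. Such an edge receives the colour $\{s,s^{-1}\}$. We identify $G$ with its right-regular representation and write $\Aut_c(\Gamma)$ for the group of automorphisms that preserve the colours. Following~\cite{HKMM}, the graph $\Gamma$ is \emph{CCA} if $G$ is normal in $\Aut_c(\Gamma)$.

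Morgan, Morris and Verret~\cite[Theorem~5.1]{MMV} studied connected non-CCA graphs on Sylow cyclic groups of order not divisible by four. Extending~\cite{DHKM}, they showed that $\Aut_c(\Gamma)$ then has a normal subgroup $\PSL(2,7)$, which meets $G$ in the Frobenius group $\F_{21}$ of order $21$. Which other simple groups can appear in this way? We study this question for arbitrary $G$, and for the full automorphism group as well as the colour-preserving one.

\begin{defn}
Let $\Gamma$ be a connected graph and let $G\leq A\leq\Aut(\Gamma)$, with $G$ vertex-transitive. We call $(G,A)$ an \emph{$\ell$-pair} on $\Gamma$ if every orbit of a vertex-stabiliser $A_v$ on the neighbours of $v$ has length at most $\ell$. A chief factor $X/Y$ of $A$ is \emph{covered} by $G$ if $X\leq GY$. A non-abelian simple group $T$ is \emph{new} for $(G,A)$ if $A$ has a chief factor isomorphic to some $T^k$ that is not covered by $G$.
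\end{defn}

If $\Gamma$ is a connected Cayley graph of valency $d$ on $G$, then $(G,\Aut(\Gamma))$ is a $d$-pair and $(G,\Aut_c(\Gamma))$ is a $2$-pair. An integer is \emph{$\ell$-smooth} if it has no prime divisor greater than $\ell$.

\begin{thm}\label{thm:general}
For every $\ell\geq2$ there is a number $h(\ell)$ with the following property. A non-abelian simple group $T$ with $|T|>h(\ell)$ is new for some $\ell$-pair if and only if $T\cong\Alt(m)$ for an $\ell$-smooth integer $m$. In that case, $G$ meets each simple direct factor of the chief factor in $\Alt(m)$ or in $\Alt(m-1)$.
\end{thm}

\begin{cor}\label{cor:mult}
Let $\Gamma$ be a connected graph of valency $d\geq 2$, and let $T$ be a non-abelian simple group that is not alternating, with $|T|>h(d)$. Then $T$ has the same multiplicity as a composition factor in all vertex-transitive subgroups of $\Aut(\Gamma)$.
\end{cor}

When $G$ is soluble, every non-abelian composition factor of $A$ is new, and we obtain a sharp bound.

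\begin{thm}\label{thm:soluble}
There is an absolute constant $c$ with the following property. If $(G,A)$ is an $\ell$-pair with $G$ soluble, then every non-abelian composition factor of $A$ of order greater than $c$ embeds in $\Sym(\ell^2-\ell+1)$.
\end{thm}

The incidence graph of the Desarguesian plane of order $q$ is a Cayley graph of valency $\ell=q+1$ on a dihedral group. Its automorphism group has the composition factor $\PSL(3,q)$, whose minimal degree is $\ell^2-\ell+1$. The bound is therefore attained for infinitely many $\ell$.

For $\ell=2$ we determine every new group.

\begin{thm}\label{thm:two}
\mbox{}
\begin{enumerate}
\item If $T$ is new for a $2$-pair, then $T$ is $\PSL(2,7)$ or $\Alt(2^n)$ with $n\geq3$.
\item Each of these groups is new for $(G,A)$, where $A$ is a group of colour-preserving automorphisms of a connected Cayley graph on $G$.
\item Let $(G,A)$ be a $2$-pair on $\Gamma$ with $G$ soluble. Then every non-abelian chief factor of $A$ is isomorphic to some $\PSL(2,7)^k$. For each such factor, the vertex-set has an $A$-invariant partition whose quotient graph is the Cartesian product of $k$ copies of the line graph of the Heawood graph.
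\end{enumerate}
\end{thm}

Theorem~\ref{thm:two} also applies to cubic vertex-transitive graphs that are not arc-transitive, and to tetravalent half-arc-transitive graphs. It does not classify the CCA groups, since abelian chief factors can also prevent $G$ from being normal; see Corollary~\ref{cor:cca}.

Earlier results in this direction restrict the group or the graph. Simple groups $G$ are treated in~\cite{FMW,FPW,LiLu}, mostly under hypotheses on the local action, and in~\cite{MMVsimple} for colour-preserving automorphisms. The group $\Alt(2^n)$ appears as a possibility in~\cite[Proposition~4.3]{MMVsimple}. Cubic and tetravalent Cayley graphs with alternating automorphism groups are constructed in~\cite{CXZ,Xia}, so the alternating exceptions in Corollary~\ref{cor:mult} are needed even for valency three. Li and Xia~\cite{LX} describe non-bipartite $2$-arc-transitive Cayley graphs on soluble groups. Our proofs use their work on factorisations, and depend on the Classification of Finite Simple Groups.

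Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:constr} contains the alternating examples. In Section~\ref{sec:chief}, we study the action of a vertex-stabiliser on a chief factor. We prove Theorems~\ref{thm:general} and~\ref{thm:soluble} in Section~\ref{sec:large}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

Permutations act on the right. For a non-abelian simple group $T$, let $\mu(T)$ be the least index of a proper subgroup.

\begin{lem}\label{lem:stab}
Let $(G,A)$ be an $\ell$-pair and let $P=A_v$. Then $A=GP$, the numbers $|P|$ and $|A:G|$ are $\ell$-smooth, and $\mu(Q)\leq\ell$ for every non-abelian simple section $Q$ of $P$.
\end{lem}
\begin{proof}
Since $G$ is transitive, $A=GP$, and so $|A:G|$ divides $|P|$. List the vertices, starting at $v$, so that each later vertex has an earlier neighbour. The pointwise stabilisers of the initial segments form a chain from $P$ to $1$ in which each index is at most $\ell$. Every section of $P$ inherits such a chain, and the result follows.
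\end{proof}

\begin{lem}\label{lem:coset}
Let $A=PG$, where $P\cap G=1$ and $P$ is core-free. Let $S\subseteq G\setminus\{1\}$ be an inverse-closed generating set for $G$ with $SP\subseteq PS$. Identify $g\in G$ with the coset $Pg$. Then $A\leq\Aut(\Cay(G,S))$, the stabiliser of $1$ is $P$, and the $P$-orbit of $s\in S$ has length $|P:P\cap P^s|$. If $sP\subseteq Ps\cup Ps^{-1}$ for all $s\in S$, then $A$ is colour-preserving.
\end{lem}
\begin{proof}
Given $g\in G$ and $a\in A$, write $ga=xg'$ with $x\in P$ and $g'\in G$. Then $a$ maps $\{Pg,Psg\}$ to $\{Pg',Psxg'\}$. All of the claims follow.
\end{proof}

The next result is the case of the prime $2$ in~\cite[Theorem~1]{Gur}.

\begin{thm}[Guralnick]\label{thm:gur}
Let $H$ be a proper subgroup of index $2^n$ in a non-abelian simple group $T$. Then either $T=\Alt(2^n)$ and $H=\Alt(2^n-1)$, or $T=\PSL(2,p)$ with $p=2^n-1$ prime and $H$ is a Borel subgroup.
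\end{thm}

Let $L$ be almost simple with socle $T$. A factorisation $L=HK$ is \emph{core-free} if neither factor contains $T$. We will always have $L=HT$. In this situation $KT=(H\cap KT)K$, and both factors supplement $T$ in $KT$. Maximal subgroups of $KT$ containing them are therefore core-free, and the classification of maximal factorisations applies. We use it in the following form; see Theorems~A--D and Tables~1--5 of~\cite{LPS}. The known corrections to these tables~\cite[Section~2.2]{GLWX} concern only finitely many groups.

\begin{thm}[Liebeck, Praeger and Saxl]\label{thm:lps}
Let $L=HK$ be a core-free factorisation of an almost simple group with socle $T$, where $L=HT$.
\begin{enumerate}
\item If $T=\Alt(m)$ with $m>10$, then one of the factors lies between $\Alt(m-j)$ and $\Sym(m-j)\times\Sym(j)$, for some $j$ with $1\leq j\leq5$.
\item If $T=\PSL(2,q)$ with $q>59$, then one of $H\cap T$ and $K\cap T$ lies in a Borel subgroup. The other lies in a dihedral subgroup of order $2(q+1)/\gcd(2,q-1)$.
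\item Suppose that $T$ is neither alternating nor of the form $\PSL(2,q)$. Apart from finitely many $T$, and up to automorphisms of $T$, the group $H\cap T$ lies in a subgroup $M$ of $T$ whose type is listed in Table~\ref{tab}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small
\begin{tabular}{lll}
$T$ & type of $M$ & $e$\\ \hline
$\PSL(n,q)$, $n\geq3$ & $\Pa_1$, $\Pa_{n-1}$, $\GL(1,q)\times\GL(n-1,q)$ & $n$\\
 & $\Sp(n,q)$; $\GL(n/b,q^b)$ ($b<n$ or $n=3$) & $n-1$\\
 & $\GL(1,q^n)$ ($n\geq5$) & $n-2$\\ \hline
$\PSU(2m,q)$, $m\geq2$ & $\Pa_m$, $\Sp(2m,q)$, $\GL(m,q^2)$ & $4m-2$\\
 & $\N_1$ & $2m$\\ \hline
$\PSp(2m,q)$, $m\geq2$ & $\Pa_1$, $\Pa_m$, $\N_2$, $\Sp(m,q)\wr\ZZ_2$, $\OO^+(2m,q)$, $\Sp(2m,q^{1/2})$ & $2m$\\
 & $\Sp(2m/b,q^b)$; $\mathrm{Sz}(q)$ ($m=2$); $\mathrm{G}_2(q)$ ($m=3$) & $2m-2$\\
 & $\OO^-(2m,q)$ & $m$\\ \hline
$\Omega(2m+1,q)$, & $\Pa_m$; $\Pa_1$, $\N_1^+$, $\N_2^\pm$ ($m=3$) & $2m$\\
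$m\geq3$, $q$ odd & $\PSp(6,q)$ ($m=6$); $\F_4(q)$ ($m=12$) & $2m$\\
 & $\mathrm{G}_2(q)$ ($m=3$) & $4$\\
 & $\N_1^-$ & $m$\\ \hline
$\POm^-(2m,q)$, $m\geq4$ & $\Pa_1$, $\N_1$, $\N_2^+$ & $2m$\\
 & $\GU(m,q)$ ($m$ odd); $\OO^-(m,q^2)$ ($m$ even) & $2m-2$\\ \hline
$\POm^+(2m,q)$, $m\geq4$ & $\Pa_1$, $\Pa_{m-1}$, $\Pa_m$, $\N_2^+$, $\GL(m,q)$, $\Sp(2,q)\otimes\Sp(m,q)$ & $2m-2$\\
 & $\OO^+(m,q^2)$; $\Omega(9,q)$ ($m=8$); $\OO^-(8,q^{1/2})$ ($m=4$) & $2m-2$\\
 & $\N_1$, $\N_2^-$ & $m$\\
 & $\GU(m,q)$ ($m$ even) & $m-1$\\ \hline
$\mathrm{G}_2(q)$ & $\mathrm{SL}(3,q)$ & $6$\\
 & $\mathrm{SU}(3,q)$, ${}^2\mathrm{G}_2(q)$ & $3$\\ \hline
$\F_4(q)$ & $\Sp(8,q)$ & $12$\\
 & ${}^3\mathrm{D}_4(q)$ & $8$\\ \hline
\end{tabular}
\medskip
\caption{Infinite families of maximal factors. As in~\cite{LPS}, $\Pa_i$ and $\N_i$ are subspace stabilisers, and $b$ is a prime. Conditions on $q$ that we do not need are omitted.}\label{tab}
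\end{table}

Write $q=r^f$ with $r$ prime. The last column of the table comes from comparing the orders of $T$ and $M$. It gives an integer $e$ such that $|T:M|$ is divisible by every primitive prime divisor of $r^{ef}-1$ greater than $3$. When $M$ is parabolic, we have $e\geq3$, and $|T:M|$ is divisible by the cyclotomic value $\Phi_e(q)$.

We need two facts from number theory. By Zsigmondy's theorem~\cite{Zs}, if $t>6$, then $r^t-1$ has a primitive prime divisor, and every such divisor exceeds $t$. Together with the Classification, this shows that only finitely many simple groups have $\ell$-smooth order. By Siegel's theorem~\cite{Siegel}, an integer polynomial with at least two distinct roots takes $\ell$-smooth values at only finitely many integers.

\begin{lem}\label{lem:smooth}
For each $\ell$, only finitely many groups $T$ in Table~\ref{tab} have a listed subgroup $M$ of $\ell$-smooth index.
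\end{lem}
\begin{proof}
Zsigmondy's theorem gives $ef\leq\max\{6,\ell\}$. This bounds $f$ and the rank of $T$, so only finitely many groups have $r\leq\ell$. If $r>\ell$, then $M$ contains a Sylow $r$-subgroup of $T$ and is therefore parabolic. Hence $\Phi_e(q)$ is $\ell$-smooth, where $e$ is bounded and $e\geq3$. Siegel's theorem now bounds $q$.
\end{proof}

The last result that we quote is~\cite[Theorem~1.1 and Proposition~4.1]{LX}, with the finitely many exceptional socles suppressed.

\begin{thm}[Li and Xia]\label{thm:lx}
Let $L=HK$ be a core-free factorisation of an almost simple group with socle $T$, where $H$ is soluble. Apart from finitely many $T$, either $T$ is alternating, or $T=\PSL(2,q)$, or $K$ has a composition factor $Q$ such that $(T,Q)$ is one of
\[
\begin{array}{ll}
(\PSL(n,q),\PSL(n-1,q)),\ n\geq3, & (\PSL(4,q),\PSp(4,q)),\\
(\PSp(2m,q),\POm^-(2m,q)),\ m\geq2, & (\PSU(2m,q),\PSU(2m-1,q)),\ m\geq2,\\
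(\Omega(2m+1,q),\POm^-(2m,q)),\ m\geq3, & (\POm^+(2m,q),\Omega(2m-1,q)),\ m\geq4.
\end{array}
\]
\end{thm}

\section{Two constructions on alternating groups}\label{sec:constr}

\begin{prop}\label{prop:odd}
Let $m\geq5$ be $\ell$-smooth and not a power of $2$. Then $\Alt(m)$ is new for an $\ell$-pair $(G,A)$ in which $G$ is regular.
\end{prop}
\begin{proof}
Write $m=u_1\cdots u_j$ as a product of primes, with $u_1$ odd. Let $P=\ZZ_{u_1}\times\cdots\times\ZZ_{u_j}$ act on itself by translations, and let $P_i=\{x\in P: x_i=0\}$. Let $C_i$ be the centraliser of $P_i$ in $\Sym(P)$, and let $A=\langle C_1,\ldots,C_j\rangle$. The group $C_i$ contains $P$ and all permutations of the $i$th coordinate. For $i'\neq i$ and $a\in\ZZ_{u_i}$, it also contains the map $\gamma(i,a,i')$ that adds $1$ to $x_{i'}$ when $x_i=a$ and fixes $x$ otherwise.

Let $\Omega_t=\ZZ_{u_1}\times\cdots\times\ZZ_{u_t}$. We show by induction on $t$ that $A$ contains $\Alt(\Omega_t)$, acting on the first $t$ coordinates. This is clear for $t=1$. For $t>1$, divide $\Omega_t$ into the layers $\Omega_{t-1}\times\{a\}$. The map $\gamma(t,a,1)$ is supported on one layer, where it is a non-trivial even permutation. Since $|\Omega_{t-1}|$ has an odd prime divisor, $\Alt(\Omega_{t-1})$ is simple. The conjugates of $\gamma(t,a,1)$ under this group therefore generate the alternating group on that layer. Conjugating by $\gamma(1,0,t)$ gives the alternating group on a set that meets the layers $a$ and $a+1$. Alternating groups on two overlapping sets of size at least three generate the alternating group on their union. This completes the induction.

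Thus $A$ is $\Alt(m)$ or $\Sym(m)$. Let $G$ be the stabiliser of $0$, and let $S=\bigcup_i(C_i\cap G)\setminus\{1\}$. Since $C_i=P(C_i\cap G)$, we have $SP=PS$. Hence $P\langle S\rangle$ is a group containing every $C_i$, and so $\langle S\rangle=G$. If $s\in C_i$, then $P_i\leq P\cap P^s$, and so $|P:P\cap P^s|\leq u_i\leq\ell$. Now apply Lemma~\ref{lem:coset}.
\end{proof}

For powers of $2$, we can arrange for the colours to be preserved.

\begin{prop}\label{prop:even}
For every $n\geq3$, there is a connected Cayley graph on $\Alt(2^n-1)$ that admits $\Alt(2^n)$ as a colour-preserving group of automorphisms. Its connection set consists of elements of order $3$.
\end{prop}
\begin{proof}
Let $D=\langle x,y\rangle$ be dihedral of order $8$, where $x$ and $y$ are involutions, and let $z=(xy)^2$. Let $D$ act on itself by right multiplication. Given a non-central involution $w\in D$, let $U$ be the Klein four-subgroup that does not contain $w$. For an automorphism $\alpha$ of $U$ of order $3$, define a permutation $s$ of $D$ by
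\[
w^iu\mapsto w^iu^\alpha\qquad(i\in\{0,1\},\ u\in U).
\]
Conjugation by $w$ inverts $\alpha$. Hence, in $\Sym(D)$, the element $s$ normalises $U$ and is inverted by $w$. It follows that
\begin{equation}\label{eq:colour}
sD\subseteq Ds\cup Ds^{-1}.
\end{equation}
Let $S_D$ be the set of the eight permutations obtained in this way. Number the elements $z,y,yz,x,xz,xy,xyz$ as $1,\ldots,7$. Then $S_D$ consists of
\[
a=(1\,2\,3)(5\,6\,7),\quad b=(1\,2\,3)(4\,7\,6),\quad c=(1\,4\,5)(3\,7\,6),\quad d=(1\,4\,5)(2\,6\,7)
\]
and their inverses. We have $aba=(4\,5)(6\,7)$ and $cdc=(2\,3)(6\,7)$, and
\[
(a\,cdc)(c\,aba)=(1\,3)(5\,7)\cdot(1\,5)(3\,6)=(1\,6\,3\,5\,7).
\]
The group $\langle S_D\rangle$ is transitive on seven points, and contains the Klein four-group $\langle aba,(aba)^a\rangle$ and elements of orders $3$ and $5$. Its index in $\Alt(7)$ is thus at most $6$, so $\langle S_D\rangle=\Alt(7)$.

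Now let $P$ be the direct product of a dihedral group of order $8$ and $\ZZ_2^{n-3}$, acting regularly on itself. Write $P'=\langle z\rangle$. We have $P=D\times E$ whenever $D$ is a dihedral subgroup of order $8$ and $E$ is a complement to $\langle z\rangle$ in the centre of $P$. Let $S$ consist of the permutations $(\delta,\varepsilon)\mapsto(\delta^s,\varepsilon)$ of $D\times E$, for all such decompositions and all $s\in S_D$. Put $G=\langle S\rangle$. By~\eqref{eq:colour}, we have $sP\subseteq Ps\cup Ps^{-1}$ for all $s\in S$. Hence $A=PG$ is a group, and $G$ is the stabiliser of the identity of $P$.

We claim that $G$ is transitive on $P\setminus\{1\}$. For each decomposition and each $\varepsilon\in E$, the set $(D\setminus\{1\})\times\{\varepsilon\}$ lies in a single $G$-orbit. Let $1\neq g\in P$, and choose a decomposition with $g\notin E$. Then the orbit of $g$ contains a non-central involution. This involution lies in some dihedral subgroup of order $8$, so it lies in the orbit of $z$. This proves the claim.

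Thus $A$ is $2$-transitive. By Burnside's theorem and Theorem~\ref{thm:gur}, either $A$ is affine, or $A\leq\PGL(2,2^n-1)$, or $A\geq\Alt(2^n)$. A $3$-cycle in $\langle S_D\rangle$ gives an element of $A$ with exactly $5\cdot2^{n-3}$ fixed points, which excludes the first two cases. All elements of $S$ and $P$ are even permutations, so $A=\Alt(2^n)$. Lemma~\ref{lem:coset} completes the proof.
\end{proof}

\section{Vertex-stabilisers and chief factors}\label{sec:chief}

For the rest of the paper we use the following notation. Let $(G,A)$ be an $\ell$-pair on $\Gamma$, let $P=A_v$, and let
\[
N=X/Y=T_1\times\cdots\times T_k
\]
be a chief factor of $A$, with each $T_i$ isomorphic to the non-abelian simple group $T$. The group $A$ permutes the $T_i$ transitively. Identify $T_i$ with its group of inner automorphisms. For $B\leq A$, let $B^{[i]}\leq\Aut(T_i)$ be the group induced by the stabiliser of $T_i$ in $B$, and let $B^{(i)}=B^{[i]}\cap T_i$. If $J\leq B$, then both $|B^{[i]}:J^{[i]}|$ and $|B^{(i)}:J^{(i)}|$ are at most $|B:J|$.

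Put $G_i=T_i\cap(GY/Y)$. This is a normal subgroup of $G^{[i]}$, and $G$ covers $N$ if and only if $G_i=T_i$ for all $i$. Since $T_i$ is subnormal in $A/Y$, the index $|T_i:G_i|$ divides $|A:G|$. In particular, it is $\ell$-smooth.

A \emph{transversal} of a partition is a set containing one point from each part. The case of a single orbit in the next lemma is essentially due to Praeger and Schneider~\cite{PS}.

\begin{lem}\label{lem:trans}
Let a group $B$ act on a set and preserve a partition. Suppose that exactly $t$ parts $\Delta$ have the property that the setwise stabiliser $B_\Delta$ is intransitive on $\Delta$. Then $B$ has at least $t+1$ orbits on transversals.
\end{lem}
\begin{proof}
From each $B$-orbit of such parts, choose one part and one point in it. Let $\Theta$ be the union of the $B$-orbits of the chosen points. Then $\Theta$ meets each of the $t$ parts in a non-empty proper subset, and misses all other parts. The number of points of a transversal that lie in $\Theta$ is $B$-invariant, and it takes each of the values $0,\ldots,t$.
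\end{proof}

\begin{prop}\label{prop:fact}
For every $i$, there is a factorisation $L=HK$ in $\Aut(T_i)$ in which $H$ is the image of $G^{[1]}$ under an isomorphism $T_1\to T_i$, and
\[
L=HT_i,\qquad K=P^{[i]}\cap L.
\]
In particular, $K\cap T_i=P^{(i)}$, and $|T_i:H\cap T_i|$ divides $|K|$.
\end{prop}
\begin{proof}
Every conjugate of $G$ in $A$ is vertex-transitive. After replacing $G$ by a conjugate, it suffices to prove that $L=HK$ with $H=G^{[i]}$.

Let $B=GX$, and let $B_i$ be the stabiliser of $T_i$ in $B$. Then $B_i=(G\cap B_i)X$, so $B_i$ induces $L$ on $T_i$. Let $H^*$ be the preimage of $H$ in $B_i$, and let $B$ act on the right cosets of $H^*$. Partition these cosets according to the right coset of $B_i$ that contains them. The parts correspond to the factors $T_j$ in the $B$-orbit of $T_i$. The group $Y$ acts trivially, while each such $T_j$ is transitive on its own part and trivial on the others. Hence $B$ is transitive on transversals.

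Since $B=B_iG$ and $G\cap B_i\leq H^*$, the set $\{H^*g:g\in G\}$ is a transversal, and it is fixed by $G$. As $B=G(P\cap B)$, the group $P\cap B$ is also transitive on transversals. By Lemma~\ref{lem:trans}, $P\cap B_i$ is transitive on the cosets of $H^*$ in $B_i$. Therefore $L=H(P\cap B)^{[i]}=HK$.
\end{proof}

Proposition~\ref{prop:fact} forces all of the groups $P^{[i]}$ to be large at the same time. The next result uses connectivity in the opposite direction. It adapts the argument of~\cite[Theorem~6.8]{HKMM} and~\cite[Lemma~2.5]{MMV} to a chief factor. An $\Aut(T)$-invariant set of subgroups of $T$ determines a set of subgroups of each $T_i$, and we use the same name for all of these sets.

\begin{prop}\label{prop:stable}
Let $\DD$ be an $\Aut(T)$-invariant set of non-trivial proper subgroups of $T$. Suppose that every $P^{(i)}$ normalises a member of $\DD$. Then some $P^{(i)}$ has a subgroup of index at most $\ell$ that normalises two distinct members of $\DD$.
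\end{prop}
\begin{proof}
Suppose not. By vertex-transitivity, for every vertex $w$ and every $i$, the group $A_w^{(i)}$ normalises a unique member $D_i(w)$ of $\DD$. Its subgroups of index at most $\ell$ normalise no other member.

Let $w$ and $w'$ be adjacent, and put $J=A_w\cap A_{w'}$. Then $|A_w:J|\leq\ell$, so $J^{(i)}$ has index at most $\ell$ in $A_w^{(i)}$. It normalises both $D_i(w)$ and $D_i(w')$, so these subgroups are equal. As $\Gamma$ is connected, the group $D(w)=D_1(w)\times\cdots\times D_k(w)$ does not depend on $w$. Uniqueness gives $D(w)^a=D(w^a)$ for all $a\in A$. Hence $D(w)$ is normal in $A/Y$. Since $1<D(w)<N$, this is a contradiction.
\end{proof}

We will apply this to $T=\PSL(2,q)$, where $q=r^f$. Call the cyclic subgroups of order $(q+1)/\gcd(2,q-1)$ the \emph{non-split tori}. Their normalisers are the dihedral groups in Theorem~\ref{thm:lps}(2). An element of order greater than $2$ in a non-split torus lies in no Borel subgroup, and in only one of these dihedral groups.

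\begin{lem}\label{lem:psl}
Suppose that $T=\PSL(2,q)$ with $q=r^f>59$, and that $G^{[1]}$ does not contain $T_1$. Then $q\leq16f\ell$.
\end{lem}
\begin{proof}
Suppose that $q>16f\ell$. Then $\mu(T)=q+1>\ell$, so $P^{(i)}\neq T_i$ for all $i$ by Lemma~\ref{lem:stab}. The factorisations in Proposition~\ref{prop:fact} are therefore core-free. Since $|\mathrm{Out}(T)|$ divides $2f$, the index $|T_i:H\cap T_i|$ divides $2f|P^{(i)}|$.

Let $\DD$ consist of the Sylow $r$-subgroups and the non-split tori, and let $J$ be a subgroup of index at most $\ell$ in $P^{(i)}$. By Theorem~\ref{thm:lps}(2), there are two cases.

In the first case, $P^{(i)}$ lies in a Borel subgroup and $q(q-1)/2$ divides $2f|P^{(i)}|$. The $r$-part of $|J|$ is then at least $q/(4f\ell)>4$. Two distinct Borel subgroups intersect in an $r'$-group, and the normaliser of a non-split torus has order not divisible by $r^2$. So $J$ normalises only one member of $\DD$.

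In the second case, $P^{(i)}$ normalises a non-split torus and $q+1$ divides $2f|P^{(i)}|$. Then $|J|>8$, so $J$ contains an element of order greater than $2$ from this torus. Again $J$ normalises only one member of $\DD$.

This contradicts Proposition~\ref{prop:stable}.
\end{proof}

\section{Large composition factors}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $m\geq5$ is $\ell$-smooth, then $\Alt(m)$ is new for some $\ell$-pair by Propositions~\ref{prop:odd} and~\ref{prop:even}.

Conversely, suppose that $G$ does not cover $N$. Take any index $i$ with $G_i\neq T_i$, and renumber so that $i=1$. We may discard finitely many groups $T$, depending on $\ell$. In particular, we may assume that $|T|$ is not $\ell$-smooth. Then $P^{(1)}\neq T_1$ and $G_1\neq1$. Since $G^{[1]}$ normalises $G_1$, it does not contain $T_1$. Proposition~\ref{prop:fact} gives a core-free factorisation $L=HK$ with $H=G^{[1]}$, in which $|K|$ and $|T_1:H\cap T_1|$ are $\ell$-smooth.

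Lemma~\ref{lem:psl} leaves only finitely many groups $\PSL(2,q)$. Theorem~\ref{thm:lps}(3) and Lemma~\ref{lem:smooth} leave only finitely many other non-alternating groups. We may thus assume that $T=\Alt(m)$, where $m>10$ and $|\Alt(m-5)|$ is not $\ell$-smooth.

By Theorem~\ref{thm:lps}(1), we have $\Alt(m-j)\leq H\leq\Sym(m-j)\times\Sym(j)$ for some $j$ with $1\leq j\leq5$. Hence $\binom{m}{j}$ is $\ell$-smooth. If $j\geq2$, then $m(m-1)$ divides $120\binom{m}{j}$, and Siegel's theorem bounds $m$. We may therefore assume that $j=1$. Then $m$ is $\ell$-smooth and $H\cap T_1=\Alt(m-1)$. As $G_1$ is a non-trivial normal subgroup of $H\cap T_1$, we have $G_1=\Alt(m-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $G$ be a vertex-transitive subgroup of $A=\Aut(\Gamma)$, and intersect $G$ with a chief series of $A$. A covered factor contributes equally to $G$ and to $A$. A factor that is not covered and is abelian, or is a power of a simple group of order at most $h(d)$, has no section isomorphic to $T$. By Theorem~\ref{thm:general}, each remaining factor is some $\Alt(m)^k$, and $G$ meets it in a subgroup containing $\Alt(m-1)^k$. Such a subgroup is a direct product of alternating groups. Hence $T$ has the same multiplicity in $G$ as in $A$.
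\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
Suppose that $G$ is soluble and that $\mu(T)>\ell^2-\ell+1$. We must show that $T$ belongs to a finite list that does not depend on $\ell$. By Lemma~\ref{lem:stab}, we have $P^{(1)}\neq T_1$. Proposition~\ref{prop:fact} therefore gives a core-free factorisation $L=HK$, where $H$ is soluble and $K$ is a section of $P$.

We claim that, apart from finitely many $T$, we have $\mu(T)\leq c_0\ell^{3/2}$ for an absolute constant $c_0$. If $T=\Alt(m)$ with $m>10$, then $K\geq\Alt(m-5)$ by Theorem~\ref{thm:lps}(1), and so $m\leq\ell+5$. If $T=\PSL(2,q)$ with $q>59$, then $q\leq16\ell\log_2q$ by Lemma~\ref{lem:psl}. The claim holds in both cases.

We may now assume that $(T,Q)$ is as in Theorem~\ref{thm:lx}. Note that $\mu(Q)\leq\ell$ by Lemma~\ref{lem:stab}. If $T=\PSL(3,q)$ with $q>11$, then $q+1=\mu(Q)\leq\ell$. This gives $\mu(T)=q^2+q+1\leq\ell^2-\ell+1$, contrary to our assumption. In the other cases, by~\cite[Theorem~5.2.2]{KL}, the numbers $\mu(T)$ and $\mu(Q)$ are within absolute constant factors of $q^a$ and $q^b$ respectively, where $(a,b)$ is as follows.
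\[
\begin{array}{lll}
T & Q & (a,b)\\ \hline
\PSL(n,q),\ n\geq4 & \PSL(n-1,q) & (n-1,\,n-2)\\
\PSL(4,q) & \PSp(4,q) & (3,3)\\
\PSp(2m,q),\ \Omega(2m+1,q) & \POm^-(2m,q) & (2m-1,\,2m-2)\\
\PSU(4,q) & \PSU(3,q) & (4,3)\\
\PSU(2m,q),\ m\geq3 & \PSU(2m-1,q) & (4m-3,\,4m-5)\\
\POm^+(2m,q) & \Omega(2m-1,q) & (2m-2,\,2m-3)
\end{array}
\]
In every row $a\leq3b/2$, which proves the claim.

Finally, the inequalities $\ell^2-\ell+1<\mu(T)\leq c_0\ell^{3/2}$ give an absolute bound on $\ell$, and hence on $\mu(T)$.
\end{proof}

We have not made $h(\ell)$ explicit. It would be interesting to know whether $\mu(T)$ is bounded by a polynomial in $\ell$ for every non-alternating new group $T$, without the hypothesis that $G$ is soluble.

\section{Colour-preserving groups and the Heawood graph}\label{sec:two}

We use the following description of the Heawood graph. Its vertices are the $14$ Klein four-subgroups of $\PSL(2,7)$, and its edges are the $21$ Sylow $2$-subgroups, with incidence given by inclusion. Let $\Lambda$ be its line graph. The group $\PSL(2,7)$ has two orbits on the edges of $\Lambda$, each of which is a union of seven disjoint triangles. In the quotient of a graph by a partition, two distinct parts are adjacent when some edge joins them.

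\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $\ell=2$, so $P$ is a $2$-group.

(1) Suppose that $G_1\neq T_1$. By Theorem~\ref{thm:gur}, we may assume that $T=\PSL(2,p)$, where $p=2^n-1$, and that $G_1$ is a Borel subgroup. Then $G^{[1]}$ fixes a point of the projective line. By Proposition~\ref{prop:fact}, every $P^{[i]}$ is a transitive $2$-subgroup of $\Aut(T_i)=\PGL(2,p)$.

A Sylow $2$-subgroup of $\PGL(2,p)$ is dihedral of order $2^{n+1}$. Hence $P^{[i]}$ has index at most $2$ in such a subgroup and contains its Frattini subgroup. This Frattini subgroup is a non-split torus of $T_i$, of order $2^{n-1}$, and it is normalised by $P^{(i)}$. Suppose that $n\geq4$. Then every subgroup of index at most $2$ in $P^{(i)}$ contains an element of order $4$ from this torus, and so normalises no other non-split torus. This contradicts Proposition~\ref{prop:stable}. Hence $n=3$ and $p=7$.

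(2) The graph $\Lambda$ is a Cayley graph on $\F_{21}$, and $\PSL(2,7)$ preserves its colours~\cite[Section~4]{MMV}. For the alternating groups, use Proposition~\ref{prop:even}.

(3) Since $G$ is soluble, so is each $G_i$. By Theorem~\ref{thm:gur} and the proof of~(1), we have $T\cong\PSL(2,7)$ and $G_i\cong\F_{21}$ for all $i$. Let $\Delta_i$ be the set of the eight subgroups of $T_i$ isomorphic to $\F_{21}$. The group $A$ acts on the disjoint union of the $\Delta_i$. It is transitive on transversals, because $N$ is, and $G$ fixes the transversal $\{G_1,\ldots,G_k\}$. Hence every vertex-stabiliser $A_w$ is transitive on transversals.

As in~(1), the group $A_w^{[i]}$ is a transitive $2$-subgroup of $\PGL(2,7)$. It is therefore dihedral of order $16$, cyclic of order $8$, or a Sylow $2$-subgroup of $T_i$. (The remaining subgroup of order $8$ in a Sylow $2$-subgroup of $\PGL(2,7)$ contains an involution with fixed points, so it is intransitive.) In each case $A_w^{(i)}$ contains an element of order $4$, and hence lies in a unique Sylow $2$-subgroup $D_i(w)$ of $T_i$. Define
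\[
\pi(w)=(D_1(w),\ldots,D_k(w)).
\]
This is an $A$-equivariant map to the vertex-set of the Cartesian power $\Lambda^k$. It is surjective because $N$ is transitive on that set.

Let $w$ and $w'$ be adjacent, put $J=A_w\cap A_{w'}$, and suppose that $D_i(w)\neq D_i(w')$. Then $J^{(i)}$ has no element of order $4$. If $A_w^{[i]}$ were dihedral of order $16$ or cyclic of order $8$, then each of its subgroups of index at most $2$ would contain an element of order $4$ from $T_i$. Hence $A_w^{[i]}=D_i(w)$, and $J^{[i]}$ is a Klein four-group contained in both $D_i(w)$ and $D_i(w')$. So $D_i(w)$ and $D_i(w')$ are adjacent in $\Lambda$, and $J^{[i]}$ is intransitive on $\Delta_i$. Since $|A_w:J|\leq2$, the group $J$ has at most two orbits on transversals. By Lemma~\ref{lem:trans}, there is at most one such index $i$.

It follows that the quotient of $\Gamma$ by the fibres of $\pi$ is a spanning subgraph of $\Lambda^k$. This subgraph is connected and $N$-invariant. The group $N$ has $2k$ orbits on the edges of $\Lambda^k$, and deleting any one of them disconnects the graph. The quotient is therefore all of $\Lambda^k$.
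\end{proof}

We finish by describing the minimal ways in which the CCA property can fail.

\begin{cor}\label{cor:cca}
Let $\Gamma$ be a connected non-CCA Cayley graph on $G$. Let $A$ be minimal among the subgroups of $\Aut_c(\Gamma)$ that contain $G$ and do not normalise it. Then $A$ acts primitively on the conjugates of $G$. The kernel $K$ of this action has all its squares in $G$, and the socle of $A/K$ is isomorphic to one of
\[
\ZZ_2^k,\qquad\PSL(2,7)^k,\qquad\Alt(2^n)^k\quad(n\geq3).
\]
If $G$ is soluble, the third case does not occur. If $G$ has no section isomorphic to $\F_{21}$, only the first case occurs.
\end{cor}
\begin{proof}
Let $M$ be the normaliser of $G$ in $A$. Every proper subgroup of $A$ that contains $G$ lies in $M$. Hence $M$ is maximal, and the action is primitive of degree a power of $2$. The stabiliser in $M$ of the vertex $1$ consists of automorphisms of $G$ that fix or invert each element of the connection set. So $M/G$ has exponent at most $2$, and all squares in $K$ lie in $G$.

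If the socle of $A/K$ is abelian, it is an elementary abelian $2$-group. Otherwise it is not regular, since the degree is a power of $2$, and neither is any minimal normal subgroup. The socle is then the unique minimal normal subgroup. It does not lie in $M/K$, so it is not covered by $G$, and Theorem~\ref{thm:two}(1) applies. By Theorem~\ref{thm:gur}, $G$ then has a section $\F_{21}$ or $\Alt(2^n-1)$. The latter group is insoluble and contains $\F_{21}$.
\end{proof}

\begin{rem}
None of the three cases can be omitted. The first is the only possibility for a $2$-group, such as the quaternion group of order $8$, which is non-CCA~\cite{HKMM}. The second is the only possibility for $\Lambda$, whose colour-preserving group is $\PSL(2,7)$.

For the graph of Proposition~\ref{prop:even}, only the third is possible. To see this, put $m=2^n$ and let $O$ be the largest normal $2$-subgroup of $A$. The connection set has no element of even order, so $O$ is semiregular by~\cite[Lemma~2.4]{MMV}. Thus $|O|\leq2^{m-n-2}$. The group $G=\Alt(m-1)$ has no non-trivial representation of degree at most $m-n-2$ over $\mathbb{F}_2$; see~\cite[Proposition~5.3.7]{KL}. Hence $G$ centralises $O$, and $O\leq K$. By~\cite[Proposition~4.3]{MMVsimple}, the group $A/O$ is almost simple with socle $GO/O$ or $\Alt(m)$. In the former case, $G\times O$ would be normal in $A$, and so would $G$. Therefore $K=O$, and the socle of $A/K$ is $\Alt(m)$.
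\end{rem}

\end{document}
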